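\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{theo*}{Theorem}
\newtheorem*{lemm*}{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{coro}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[subsection]{Remark}
\numberwithin{equation}{subsection}

\def\Z{{\mathbf Z}}
\def\R{{\mathbf R}}
\def\C{{\mathbf C}}
\def\T{{\mathbf T}}
\let\leq\leqslant
\let\geq\geqslant

\title[The gap above Smyth's constant]
  {Nonreciprocal numbers of small measure:\\ the gap above Smyth's constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The smallest Mahler measure of a nonreciprocal algebraic number is
$\theta=1.32471\ldots$, by a theorem of Smyth. The next known value is
$1.34971\ldots$, but intermediate values had been excluded only up to
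$1.32497\ldots$. We prove that there is none up to $1.34$. The proof
perturbs the dual solution of an extremal problem for bounded analytic
functions, and averages over roots of unity. We do not determine the
second value exactly.
\end{abstract}

\maketitle

\section*{Introduction}

This article concerns the beginning of the spectrum of Mahler measures
of nonreciprocal algebraic numbers.

Let $P=a_0\prod_i(z-\alpha_i)$ be a polynomial in $\Z[z]$ with
$P(0)\neq0$. Its \emph{Mahler measure} is
$M(P)=|a_0|\prod_i\max(1,|\alpha_i|)$. Put $P^*(z)=z^{\deg P}P(1/z)$, and
call $P$ \emph{reciprocal} if $P^*=\pm P$. Both notions apply to a
nonzero algebraic number through its minimal polynomial over~$\Z$.
The two smallest known measures of nonreciprocal numbers are
\[
 \theta=M(z^3-z-1)=1.324717\ldots,\qquad
 \theta_1=M(z^5-z^4+z^2-z+1)=1.349716\ldots,
\]
where $\theta$ is the real root of $z^3-z-1$.

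Our result is the following.

\begin{theo*}
\leavevmode

{\normalfont\bfseries\medskip\noindent a) Polynomials of small measure:}
let $P\in\Z[z]$ be nonreciprocal, with $P(0)\neq0$ and $M(P)\leq1.34$.
Then there are a monomial $x=\pm z^k$, with $k\geq1$, and a reciprocal
polynomial $R\in\Z[z]$ such that
\[ P=(1-x+x^3)\,R\qquad\text{or}\qquad P=(1-x^2+x^3)\,R. \]

{\normalfont\bfseries\medskip\noindent b) The gap:}
no nonreciprocal algebraic number has its Mahler measure in the
interval $(\theta,1.34]$. In particular, no algebraic number of odd
degree does.
\end{theo*}

Thus the infimum of the nonreciprocal measures greater than $\theta$
lies between $1.34$ and~$\theta_1$. The known examples suggest that it
equals~$\theta_1$. We fall short of proving this: the theorem covers a
little more than three fifths of the interval $(\theta,\theta_1)$.

That nonreciprocal measures stay away from $1$ was first proved by
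R.~Breusch~\cite{breusch}. The optimal bound $\theta$ is due to
C.~Smyth~\cite{smyth71}, who then showed in~\cite{smyth72} that every
other value exceeds $\theta+10^{-4}$. J.~Dixon and
A.~Dubickas~\cite[Theorem~15]{dixon-d} widened this gap to
$0.000260\ldots$, which is the best earlier result known to us. The gap
obtained here is $0.01528\ldots$. Smyth's survey
\cite[\S\,5.1]{smyth08} recounts this history, lists the first known
values, and asks for more information on this spectrum. For the
subclass of Pisot numbers much more is known: the first two were
determined by C.~L.~Siegel~\cite{siegel}, and all those below the golden
ratio by J.~Dufresnoy and C.~Pisot~\cite{dufresnoy-p}.

Following R.~Salem~\cite{salem}, Siegel and Smyth, we write the power
series $f=\pm P/P^*=1\pm z^k+\cdots$ as a quotient of two Blaschke
products. We also use Smyth's idea of comparing $f$ with the series
$f_0$ attached to an extremal polynomial. Our inequalities are
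instances of the classical duality between extremal problems in
$H^\infty$ and in $H^1$ (see~\cite{macintyre-r,rogosinski-s}), but we
prove each of them directly. Let $j$ be the order of vanishing of
$f-f_0$. The estimates must be uniform in $j$ and~$k$, and there are two
ranges to consider.
\begin{itemize}
\item When $j<2k$, the two Blaschke products may share terms of low
order which mask the difference $f-f_0$. A quadratic inequality
(Lemma~\ref{lemm:square}) gives incompatible upper and lower bounds for
one of these terms.
\item When $j\geq2k$, we construct two positive weights on the circle
which give an exact integral formula for $\theta/M(P)$. Perturbing them
gains a term of first order, because $f$ has integer coefficients, at a
cost of second order. We reduce this cost by averaging over the $k$-th
roots of unity.
\end{itemize}
The averaging fails when $j=5k/2$. This case is treated separately, and
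it is there that $\theta_1$ appears.

\bigskip

The article is organized as follows. In \S\,\ref{sect:prelim} we
introduce the Blaschke products and prove the quadratic inequality, which
is applied in \S\,\ref{sect:early}. The weights are constructed in
\S\,\ref{sect:weights} and perturbed in \S\,\ref{sect:general}. We deal
with the case $j=5k/2$ in \S\,\ref{sect:half}, and conclude in
\S\,\ref{sect:proof}. The appendix contains the elementary inequality
used in the averaging.

\tableofcontents

\section{Preliminaries on Blaschke products}
\label{sect:prelim}

\subsection{Notation}
Integrals are taken over the unit circle $\T$, for its Haar probability
measure, and $\|\cdot\|$ is the norm of $L^2(\T)$. We write $[z^n]H$ for
the $n$-th Fourier coefficient of a function $H$ on~$\T$. If $H$ is a
rational function whose only possible pole in the closed unit disc is
$0$, its Fourier coefficients are its Laurent coefficients at~$0$.
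Blaschke products are finite and have real Taylor coefficients.

Until the end of \S\,\ref{sect:proof} we fix a nonreciprocal polynomial
$P\in\Z[z]$ with $P(0)\neq0$, and we assume that
\[ M:=M(P)\leq1.34. \]
Put $\rho=1/M$. Since $M<2$, the numbers $P(0)$ and $P^*(0)$ are equal
to $\pm1$. For a suitable sign, the rational function $f=\pm P/P^*$
therefore belongs to $1+z\Z[[z]]$. It is not constant.

\begin{lemm}\label{lemm:blaschke}
There are Blaschke products $F$ and $G$ such that $f=F/G$ and
$F(0)=G(0)=\rho$.
\end{lemm}
\begin{proof}
Let $F$ and $G$ be the Blaschke products formed with the zeros of $P$
and of $P^*$ in the open unit disc, normalized to be positive at~$0$.
Jensen's formula gives $F(0)=|P(0)|/M=\rho$, and likewise $G(0)=\rho$.
The rational function $fG/F$ has modulus~$1$ on $\T$ and has no zero or
pole in the open disc. It is therefore constant, and its value at $0$
is~$1$.
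\end{proof}

\begin{lemm}\label{lemm:square}
Let $F$ and $G$ be Blaschke products with $F-G=O(z^k)$, where $k\geq1$.
Let $S$ and $T$ be polynomials with $\deg T<k$. For every $n\geq k$,
\[
 \bigl|[z^n]\bigl((F-G)S^2\bigr)\bigr|\leq\|FS-T\|^2+\|GS-T\|^2 .
\]
\end{lemm}
\begin{proof}
On $\T$ we have $1/F=\overline F$ and $1/G=\overline G$, so that
\[
 \frac{(FS-T)^2}{F}-\frac{(GS-T)^2}{G}
 =(F-G)S^2+(\overline F-\overline G)\,T^2 .
\]
All frequencies of the last term are at most $-k+2(k-1)<n$. The $n$-th
Fourier coefficient of the left side is thus that of $(F-G)S^2$. We
bound it by the $L^1$ norm of the left side.
\end{proof}

\subsection{The first term}\label{subsec:first}
Write $f=1+az^k+\cdots$, with $a\neq0$. Then
$F-G=G(f-1)=\rho az^k+\cdots$. Lemma~\ref{lemm:square} with $S=1$,
$T=\rho$ and $n=k$ gives $\rho|a|\leq2(1-\rho^2)$. Hence
$|a|\leq2(M-1/M)<2$, and $a=\pm1$. From now on we put $x=az^k$, so that
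\[ f=1+x+O(z^{k+1}). \]

\section{Terms of order less than $2k$}
\label{sect:early}

\begin{prop}\label{prop:early}
We have $f=1+x+O(z^{2k})$.
\end{prop}
\begin{proof}
Suppose that $f-1-x$ vanishes to order $j$ with $k<j<2k$, and put
$d=j-k$. Choose the sign in $v=\pm z^d$ so that
\[ f=1+x+c\,xv+O(z^{j+1}),\qquad c\geq1 . \]
Since $d<k$, the coefficient of $v$ is the same in $F$ and in $G$. We
write it as $-\rho t$, with $t\in\R$.

For $\xi\in\R$, put
\[ S=1+\xi v,\qquad T=\rho+\rho(\xi-t)v . \]
Then $T$ is the orthogonal projection of both $FS$ and $GS$ on the span
of $1$ and~$v$. As $\|FS\|=\|GS\|=\|S\|$, we get
\[
 \|FS-T\|^2=\|GS-T\|^2=1+\xi^2-\rho^2\bigl(1+(\xi-t)^2\bigr).
\]
In $(F-G)S^2=(f-1)\,GS^2$, the coefficient of $x$ is $\rho$ and that of
$xv$ is $\rho(c-t+2\xi)$. Apply Lemma~\ref{lemm:square} with $n=k$ and
with $n=j$, and divide by $2\rho$:
\[
 M(1+\xi^2)-\frac1M\bigl(1+(\xi-t)^2\bigr)
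 \geq\frac12\max(1,\,1-t+2\xi).
\]
The left side increases with $M$, so we may replace $M$ by $1.34$.
Multiplying by $1.34$ and setting $\Lambda=1.34^2-1=0.7956$, we obtain
\begin{equation}\label{eq:early}
 \Lambda(1+\xi^2)+2\xi t-t^2\geq0.67\,\max(1,\,1-t+2\xi)
 \qquad(\xi\in\R).
\end{equation}

Take first $\xi=-t/\Lambda$. This gives
$\Lambda-t^2(1+\Lambda)/\Lambda\geq0.67$, whence
\[ t^2\leq\frac{0.1256\times0.7956}{1.7956}=0.05565\ldots<0.236^2 . \]
Take next $\xi=0.55$ in~\eqref{eq:early}. This gives
\[ 1.77\,t-t^2\geq0.67\times2.1-0.7956\times1.3025=0.370731 . \]
But $1.77\,t-t^2$ increases on $[-0.236,0.236]$, and its value at
$0.236$ is $0.362024$. This is a contradiction.
\end{proof}

\subsection{Normalization}\label{subsec:normal}
We can now write $f=1+x+bx^2+O(z^{2k+1})$, with $b\in\Z$. Then
$1/f=1-x+(1-b)x^2+O(z^{2k+1})$. Exchanging $P$ and $P^*$ thus replaces
$x$ by $-x$ and $b$ by $1-b$, and it does not affect the conclusion of
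part~a) of the theorem. We assume from now on that $b\leq0$.

\section{Weights attached to the extremal polynomial}
\label{sect:weights}

\subsection{The extremal quotient}
Put $r=1/\theta$ and
\[ q=r-\theta x+x^2,\qquad \tilde q=1-\theta x+rx^2 . \]
The two roots of $q$, as a polynomial in $x$, are complex conjugate and
have modulus $\sqrt r<1$. The relation $\theta^3=\theta+1$ gives
\[
 A:=1-x^2+x^3=(1+\theta x)\,\tilde q,\qquad
 B:=1-x+x^3=(\theta+x)\,q .
\]
Thus
\[
 f_0:=\frac AB=\frac{F_0}{G_0}=1+x+O(x^4),\qquad\text{where}\quad
 F_0=\frac{1+\theta x}{\theta+x},\quad G_0=\frac q{\tilde q}.
\]
Here $F_0$ and $G_0$ are Blaschke products with value $r$ at~$0$. We
also set $p=AB/x^3$. On $\T$,
\[ p=|B|^2=\theta^2\,|1+rx|^2\,|q|^2>0 . \]

\subsection{Construction of the weights}
Define
\[
 \kappa=\frac1{2\theta^5+\theta^2}=0.10086\ldots,\qquad
 s=2\theta+\theta^2+r=5.15919\ldots,
\]
and consider the Laurent polynomials
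\[
 w_1=\kappa\,(1+rx)(1+rx^{-1})(s-x-x^{-1}),\qquad
 w_2=\kappa\,q\,\tilde q\,x^{-2}.
\]
Let $\tau=0.20171\ldots$ be the smaller root of $\tau+1/\tau=s$, and put
\[
 E=\frac{1-\tau x}{(1+rx)\,\tilde q}=1+\beta x+O(x^2),\qquad
 C=\frac{\kappa^2}{\tau\theta^4}.
\]
The function $E$ is holomorphic on the closed unit disc. Numerically,
\[ \beta=\theta-r-\tau=0.36812\ldots,\qquad C=0.01637\ldots . \]

\begin{lemm}\label{lemm:weights}
The following relations hold on $\T$.
\begin{enumerate}
\item $w_1>0$, $w_2>0$ and $w_1+w_2=1$.
\item $w_1w_2=C\,p^2\,|E|^2$.
\item $w_1\geq0.04\,p$, $\ w_2\geq0.018\,p$ and $w_2\geq0.02\,|1-x|\,p$.
\end{enumerate}
\end{lemm}
\begin{proof}
On $\T$ we have $w_1=\kappa\tau^{-1}|1+rx|^2|1-\tau x|^2$ and
$w_2=\kappa|q|^2=\kappa|\tilde q|^2$. This proves the positivity,
and~(2). The Laurent polynomial $(w_1+w_2)/\kappa$ is invariant under
$x\mapsto1/x$. Its coefficients of $x^2$, $x$ and $1$ are
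\begin{gather*}
 -r+r=0,\qquad rs-(1+r^2)-(1+\theta)=0,\\
 (1+r^2)s-2r+(1+\theta^2+r^2)=3\theta^2+2\theta+2=1/\kappa ,
\end{gather*}
where the last line uses $\theta^3=\theta+1$ and $r^3+r^2=1$. This
proves~(1).

After division by $|1+rx|^2$, the first inequality in (3) reads
\[ \kappa\,(s-2\operatorname{Re}x)\geq0.04\,\theta^2|q|^2 . \]
As functions of $\operatorname{Re}x$, the left side is affine and the
right side is convex. It is enough to check the inequality at $x=\pm1$.
At these points $p=1$, while $w_1$ equals $0.981\ldots$ and
$0.0433\ldots$ respectively.

Finally, put $l=|1-x|\in[0,2]$. Then
\[ \frac{w_2}p=\frac{\kappa}{|\theta+x|^2}
  =\frac\kappa{(1+\theta)^2-\theta l^2}. \]
The denominator is at most $(1+\theta)^2<5.41$. Its product with $l$ is
at most $2(1+\theta)^3/\sqrt{27\theta}<4.21$. Since $\kappa>0.1$, the
last two inequalities follow.
\end{proof}

\subsection{Comparison of $f$ and $f_0$}\label{subsec:compare}
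Our aim is to prove that $f=f_0$. \emph{Until the end of
\S\,\ref{sect:half} we assume that $f\neq f_0$.} Both series belong to
$1+z\Z[[z]]$, so that
\[ f/f_0=1+cz^j+O(z^{j+1}) \]
for some nonzero integer $c$. By \S\,\ref{subsec:normal} we have
$j\geq2k$, and $c=b\leq-1$ if $j=2k$. Put
\[
 U=F/F_0,\qquad V=G/G_0,\qquad N=p\,(U-V),\qquad \sigma=\theta/M .
\]
The functions $U$ and $V$ have modulus $1$ on $\T$ and value $\sigma$
at~$0$. Our hypothesis on $M$ gives
\begin{equation}\label{eq:sigma}
 \sigma>0.9885 .
\end{equation}

The poles of $U$ in the closed unit disc come from the factor
$1+\theta x$, and those of $V$ from the factor~$q$. The first factor
divides $w_1$ and $p$, and the second divides $w_2$ and~$p$. Therefore
$w_1U$, $w_2V$ and $N$ have no pole in the closed disc, except possibly
at~$0$. Since $N=pV(f/f_0-1)$, we can choose the sign in
\[ u=\pm z^{3k-j} \]
so that
\begin{equation}\label{eq:N}
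 N=\sigma|c|\,u^{-1}\bigl(1+O(z)\bigr).
\end{equation}

\begin{prop}\label{prop:identity}
We have $j>2k$, and
\[ \int(w_1U+w_2V)=\sigma . \]
\end{prop}
\begin{proof}
Since $w_1+w_2=1$, we have
\[ w_1U+w_2V=V\bigl(1+w_1\,(f/f_0-1)\bigr). \]
The lowest term of $w_1$ is $-\kappa rz^{-2k}$. The right side is
therefore holomorphic at $0$, and its integral is its value there. This
value is $\sigma$ if $j>2k$, and $\sigma(1-\kappa rc)$ if $j=2k$.

On the other hand $|w_1U+w_2V|\leq1$ on $\T$. If $j=2k$, then $c\leq-1$
and we get $\sigma(1+\kappa r)\leq1$. This means that
$M\geq\theta+\kappa>1.42$, contrary to our hypothesis.
\end{proof}

\begin{coro}\label{coro:ineq}
Let $\gamma$ be a continuous function on $\T$.
\begin{enumerate}
\item We have
$\displaystyle\sigma+\operatorname{Re}\int\gamma N
 \leq\int\bigl(|w_1+p\gamma|+|w_2-p\gamma|\bigr)$.
\item If $\gamma$ is real and $-w_1\leq p\gamma\leq w_2$, then
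$\displaystyle\operatorname{Re}\int\gamma N\leq1-\sigma$.
\item We have $C\,\|EN\|^2\leq2(1-\sigma)$.
\end{enumerate}
\end{coro}
\begin{proof}
By the proposition,
\[ \sigma+\int\gamma N=\int\bigl((w_1+p\gamma)U+(w_2-p\gamma)V\bigr). \]
This gives (1). Under the hypothesis of (2), the right side of (1)
equals~$1$. For (3), the proposition also gives
\[ \int\bigl(w_1|U-1|^2+w_2|V-1|^2\bigr)=2(1-\sigma). \]
The integrand equals $w_1w_2|U-V|^2+|w_1U+w_2V-1|^2$, and
$w_1w_2|U-V|^2=C|EN|^2$ by Lemma~\ref{lemm:weights}.
\end{proof}

\section{Perturbation of the weights}
\label{sect:general}

We first use real perturbations which keep both weights nonnegative.

\begin{prop}\label{prop:late}
We have $j<3k$.
\end{prop}
\begin{proof}
If $j=3k$, then $u=\pm1$, and we take $\gamma=0.0145\,u$. If $j>3k$, we
take
\[ \gamma=-0.011+0.0145\,(u+u^{-1}). \]
In both cases $\gamma$ takes its values in $[-0.04,0.018]$. By
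Lemma~\ref{lemm:weights}, part~(2) of Corollary~\ref{coro:ineq} applies.
In both cases the term of $\gamma$ of lowest order in $z$ is $0.0145\,u$,
so \eqref{eq:N} gives $\int\gamma N=0.0145\,\sigma|c|$. Hence
$1.0145\,\sigma\leq1$, which contradicts~\eqref{eq:sigma}.
\end{proof}

We are left with $2k<j<3k$. Here the perturbation is holomorphic, and we
bound its cost by the lemma of the appendix.

\begin{prop}\label{prop:middle}
We have $j=5k/2$.
\end{prop}
\begin{proof}
Suppose not, and put $n=k/\gcd(j,k)$. As $2<j/k<3$, we have $n\geq3$.
Take $\gamma=\eta\,uE$, with $\eta=0.024$. By~\eqref{eq:N}, the function
$\gamma N$ is holomorphic on the closed disc, and
\[ \int\gamma N=\eta\,\sigma|c|\geq\eta\,\sigma . \]

Let $\omega$ be a $k$-th root of unity. The substitution
$z\mapsto\omega z$ preserves integrals. It fixes $x$, and hence $w_1$,
$w_2$, $p$ and $E$, and it multiplies $u$ by $\omega^{-j}$. As $\omega$
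varies, $\omega^{-j}$ takes each $n$-th root of unity as a value equally
often. Average over $\omega$, and apply the lemma of the appendix with
$t=p\gamma/w_1$ and with $t=-p\gamma/w_2$. We obtain
\[
 \int\bigl(|w_1+p\gamma|+|w_2-p\gamma|\bigr)
 \leq1+\frac13\int\frac{p^2|\gamma|^2}{w_1w_2}
 =1+\frac{\eta^2}{3C}<1.0118 .
\]
Part~(1) of Corollary~\ref{coro:ineq} now gives $1.024\,\sigma<1.0118$.
Hence $\sigma<0.9881$, which contradicts~\eqref{eq:sigma}.
\end{proof}

\section{The case $j=5k/2$}
\label{sect:half}

Here $u=\pm z^{k/2}$, so $x=u^2$ or $x=-u^2$. Part~(3) of
Corollary~\ref{coro:ineq} and~\eqref{eq:sigma} give
\[ \|EN\|^2<\frac{0.023}{0.0163}<1.412 . \]
The coefficient of $u^{-1}$ in $EN$ is $\sigma|c|$. It follows that
$|c|=1$.

\begin{lemm}\label{lemm:minus}
We have $x=u^2$.
\end{lemm}
\begin{proof}
Suppose that $x=-u^2$, and let $\nu\in\R$ be the coefficient of $u$
in~$N$. Then $E=1-\beta u^2+O(u^4)$, so the coefficient of $u$ in $EN$ is
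$\nu-\beta\sigma$. Bessel's inequality gives
\[ (\nu-\beta\sigma)^2<1.412-\sigma^2<0.66^2 . \]
Therefore $\sigma+\nu>(1+\beta)\sigma-0.66>0.69$.

Take $\gamma=0.02\,(u+u^{-1})$. This function is real, and
$|\gamma|=0.02\,|1-x|\leq0.04$. By Lemma~\ref{lemm:weights}, part~(2) of
Corollary~\ref{coro:ineq} applies. It gives
\[ 1-\sigma\geq\int\gamma N=0.02\,(\sigma+\nu)>0.0138 , \]
which contradicts~\eqref{eq:sigma}.
\end{proof}

\subsection{The second extremal quotient}
We now know that $N=pV(f/f_0-1)$ begins with $\sigma u^{-1}$, and that
$pV$ begins with $\sigma u^{-6}$. Thus
\[ f=1+u^2+u^5+O(z^{j+1}). \]
Consider
\[
 A_1=1+u+u^2-u^4-u^5,\qquad B_1=-u^5A_1(1/u)=1+u-u^3-u^4-u^5 .
\]
As a polynomial in $u$, $A_1$ has measure $\theta_1$. Multiplying $A_1$
and $B_1$ by $1-u+u^2$, we find
\[
 f_1:=\frac{A_1}{B_1}=\frac{1+u^2-u^7}{1-u^5-u^7}=1+u^2+u^5+O(u^7).
\]
Consequently
\begin{equation}\label{eq:contact}
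 f/f_1=1+O(z^{j+1}).
\end{equation}

The polynomial $A_1$ has two roots inside the unit circle and three
outside. We can therefore write
\[ A_1=\theta_1\widetilde D_1D_2,\qquad B_1=-\theta_1D_1\widetilde D_2, \]
where $D_1$ and $D_2$ are real polynomials in $u$ of degrees $2$ and $3$,
with constant term $1$ and no zero in the closed disc, and
$\widetilde D_i=u^{\deg D_i}D_i(1/u)$. In the following formulas,
$\approx$ means that each coefficient is given to within $10^{-3}$:
\begin{align*}
 D_1&\approx1+0.2354\,u+0.7409\,u^2,\\
 D_2&\approx1+0.6823\,u-0.5665\,u^2-0.7409\,u^3 .
\end{align*}
The Blaschke products $F_1=\widetilde D_1/D_1$ and
$G_1=-\widetilde D_2/D_2$ have value $1/\theta_1$ at $0$, and
$f_1=F_1/G_1$.

Put $X=u+u^{-1}$. Then $D_i(u)D_i(1/u)=\Delta_i(X)$, where
\begin{align*}
 \Delta_1&\approx0.1225+0.4098\,X+0.7409\,X^2,\\
 \Delta_2&\approx4.4793+2.9382\,X-1.0720\,X^2-0.7409\,X^3 .
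\end{align*}
Euclid's algorithm shows that these polynomials are coprime: the
successive remainders are $\approx4.5889+3.4270\,X$ and $\approx0.9022$.
There are therefore unique real polynomials $h_1$ and $h_2$ such that
\[ h_1\Delta_1+h_2\Delta_2=1 \]
and such that $h_2$ has degree $2$ and leading coefficient $9/100$. The
same algorithm gives
\begin{align*}
 h_1&\approx0.7325-0.3828\,X-0.1094\,X^2+0.09\,X^3,\\
 h_2&\approx0.2032-0.1898\,X+0.09\,X^2 .
\end{align*}
On $[-2,2]$ the two displayed polynomials exceed $0.2$ and $0.1$
respectively, and the errors are at most $0.015$. Hence $h_1$ and $h_2$
are positive on this interval.

\begin{prop}\label{prop:second}
Relation~\eqref{eq:contact} implies that $M\geq\theta_1$.
\end{prop}
\begin{proof}
The Laurent polynomials $W_i=h_i(X)\Delta_i(X)$ are positive on $\T$ and
have sum~$1$. The function
\[
 H=W_1\frac F{F_1}+W_2\frac G{G_1}
  =\frac G{G_1}\bigl(1+W_1\,(f/f_1-1)\bigr)
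\]
thus satisfies $|H|\leq1$ on $\T$. Since $\widetilde D_i$ divides $W_i$,
the first expression shows that $H$ has no pole in the closed disc,
except possibly at~$0$. At $0$, the pole of $W_1$ has order $5$ in $u$,
that is, order $j$ in~$z$. By~\eqref{eq:contact}, the second expression
shows that $H$ is holomorphic at $0$, with value $\theta_1/M$. The maximum
principle concludes the proof.
\end{proof}

\section{Proof of the theorem}
\label{sect:proof}

Let $P$ be as in part~a). After exchanging $P$ and $P^*$ if necessary,
we are in the situation of \S\,\ref{subsec:normal}. Suppose that
$f\neq f_0$. Propositions~\ref{prop:identity}, \ref{prop:late}
and~\ref{prop:middle} show that $j=5k/2$. Lemma~\ref{lemm:minus} and
Proposition~\ref{prop:second} then give $M\geq\theta_1>1.34$, which is a
contradiction.

Hence $f=f_0$, that is, $PB=\pm P^*A$. As polynomials in $z$, $A$ and
$B$ are coprime, have leading coefficient $\pm1$, and satisfy
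$A^*=\pm B$. It follows that $P=AR$ with $R\in\Z[z]$, and then that
$R^*=\pm R$. This proves~a).

If $P$ is moreover irreducible, then $R=\pm1$ and $M(P)=\theta$. This
proves the first assertion of~b). A reciprocal polynomial of odd degree
vanishes at $1$ or at $-1$. So the only reciprocal numbers of odd degree
are $\pm1$, which have measure~$1$, and the second assertion follows.
\qed

\begin{rema}
The bound of Proposition~\ref{prop:second} is attained by $P=A_1$. The
constant $1.34$ comes from Propositions~\ref{prop:early}
and~\ref{prop:middle}, whose proofs use $f$ only up to the first term at
which it differs from~$f_0$. We have not been able to exclude measures in
the remaining interval $(1.34,\theta_1)$.
\end{rema}

\section*{Appendix: An inequality for means over roots of unity}

The proof below is an instance of the method of Chebyshev and Markov for
bounding a mean in terms of given moments.

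\begin{lemm*}
For every integer $n\geq3$ and every $t\in\C$,
\[ \frac1n\sum_{\zeta^n=1}|1+t\zeta|\leq1+\frac{|t|^2}3 . \]
\end{lemm*}
\begin{proof}
Write $\mathbf E$ for the mean over $\zeta$, and put $Y=|1+t\zeta|$ and
$y=|t|$. As $n\geq3$, the means of $\zeta$ and $\zeta^2$ vanish. Hence
\[ \mathbf E\,Y^2=1+y^2,\qquad \mathbf E\,Y^4=1+4y^2+y^4 . \]
Put $a=\sqrt{1-y+y^2}$ and $b=1+y$. Since $0\leq Y\leq b$, we have
\[ (Y-a)^2\,(Y-b)\,(Y+2a+b)\leq0 . \]
The left side has no term in $Y^3$, and its coefficient of $Y$ is
$2a(a+b)^2>0$. Taking the mean, we obtain an upper bound for
$\mathbf E\,Y$ which depends only on~$y$.

This bound is attained for $n=3$ and $t=y$, because $Y$ then takes the
values $b$, $a$, $a$. It is therefore equal to $(b+2a)/3$. Finally,
$2a\leq1+a^2$ gives $b+2a\leq3+y^2$.
\end{proof}

\end{document}
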